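\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\emptyset}
\newcommand{\sse}{\subseteq}
\newcommand{\hc}{\hat c}
\newcommand{\dt}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\mvcp}{\textsf{Multi-VC}\xspace}

\title{Constant-Factor Truthful Mechanisms for\\ Multidimensional Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em multidimensional vertex cover} (\mvcp), the nodes of an $n$-node graph belong to
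agents who know their costs privately, and a buyer must procure a cheap vertex cover.
Minooei and Swamy gave a polytime truthful mechanism with approximation ratio
$O(r^2\log n)$, where $r$ is the largest number of nodes owned by one agent.

We remove the dependence on both $r$ and $n$. When each node has one owner, we obtain, for
all graphs, (1) a deterministic, truthful {\em $3$-approximation} mechanism; and (2) a
universally truthful mechanism with expected ratio $\frac52\ln 3<2.75$. Both run in
polynomial time, and both guarantees hold even for monotone submodular private costs.
When costs are additive and a node may have up to $s$ owners, we obtain the deterministic
ratio $\min\{2s+1,\,r+2\}$. Our mechanisms post submodular prices for sets of nodes. In
contrast, we show that threshold mechanisms, which price nodes one at a time and underlie
the earlier bounds, have ratio at least $r/2$.
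\end{abstract}

\section{Introduction}\label{intro}
In a procurement auction, a buyer assembles a solution from objects supplied by
self-interested agents, and only the supplier of an object knows what it costs. A
{\em mechanism} collects bids, decides what to buy, and pays the agents. It is
{\em truthful} if no agent can ever gain by misreporting. The VCG mechanism
(see~\cite{agt}) is truthful and minimizes the total cost, but it must solve the underlying
optimization problem exactly. When that problem is NP-hard, one asks how well the optimum
can be approximated by a mechanism that is both truthful and polytime.

We study this question for vertex cover. If every agent owns a single node, truthfulness
amounts to a monotonicity condition, and standard $2$-approximation algorithms yield
truthful mechanisms~\cite{DMV,EGG}. Minooei and Swamy~\cite{MS} introduced the
multidimensional version, \mvcp, in which an agent owns an independent set of up to $r$
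nodes and bids separately on each. They showed that the usual LP-rounding and primal-dual
algorithms cannot be made truthful already for $r=2$. They also observed,
following~\cite{DR}, that optimizing over a restricted range of outcomes gives no bounded
ratio. Their own mechanisms achieve ratio $O(r^2\log n)$ on general $n$-node graphs and
$O(r\log n)$ on proper minor-closed families. The latter bound becomes $O(\log n)$ on
{\em 3-hop-far} instances, where no agent owns two neighbors of the same node. To our
knowledge these bounds have not been improved, and no constant ratio was known even for
$r=2$.

\paragraph{Our results and techniques.}
We give polytime, truthful, individually rational mechanisms whose ratios are small
absolute constants. The first three results concern the basic model of~\cite{MS}, in which
each node has one owner; they hold for all graphs and all $r$.
\begin{enumerate}[(1)]
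\item There is a deterministic $3$-approximation mechanism (Corollary~\ref{cor:add}).
\item The ratio $3$ remains achievable when each agent's private cost is an arbitrary
monotone submodular function of the set he supplies (Theorem~\ref{thm:sub}).
\item There is a universally truthful mechanism with expected ratio $\frac52\ln3<2.75$,
again for submodular costs (Theorem~\ref{thm:rand}).
\item For additive costs and up to $s$ owners per node, there is a deterministic mechanism
with ratio $\min\{2s+1,\,r+2\}$. Its ratio is $3$ on 3-hop-far instances, whatever $r$
and $s$ are (Corollary~\ref{cor:add}).
\end{enumerate}

The mechanisms for \mvcp in~\cite{MS} are {\em threshold mechanisms}: each node is offered
a price that does not depend on its owner's bids. In Appendix~\ref{thresh} we show that
every such mechanism has ratio at least $r/2$ on some instance with two agents. We
therefore price {\em sets} of nodes, and let each agent sell the set he likes best.

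Our starting point in Section~\ref{add} is the half-integral LP solution of Nemhauser and
Trotter~\cite{NT}. Rounding it leaves out a set $A$ that maximizes $c(A)-c(N(A))$, where
$N(A)$ is the set of neighbors of $A$. An agent's bids enter this expression twice, once
as a saving and once as a charge. We give each agent his own copy of the problem, in which
the charge for his own nodes is deleted. This makes the outcome truthful, but two agents
now solve different problems and might both decline to cover an edge. We prevent this by
charging for a node a second time when its neighbors in $A$ belong to more than one agent.
An uncrossing argument then gives feasibility, and the second charge moves the ratio from
$2$ to $3$.

In Section~\ref{sub} we put the agents in a line. Each agent faces two VCG auctions, on the
bipartite graphs obtained by cutting the line just before him and just after him, and we
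{\em add} the two price lists. By submodularity, he then sells every node that he would
have sold in either auction. This construction handles submodular costs. Taking the line
at random, with weights that depend on position, brings the ratio below $3$.

We do not determine the optimal ratio. A constant below $2$ is out of reach even without
incentives: this holds under the Unique Games Conjecture by Khot and Regev~\cite{KR}, and
a recent preprint~\cite{OAI} proves it NP-hard. Whether a polytime truthful mechanism can
attain $2$ remains open. So does the existence of a constant ratio when $r$ and $s$ are
both unbounded.

\paragraph{Related work.}
The closest work is~\cite{MS} (see also~\cite{Thesis}). We take from it the model, the
device of assigning a shared node to its cheapest owner, and the general idea of covering
the edges by simpler subgraphs. There, mechanisms for the subgraphs are combined by taking
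the maximum of their thresholds; adding submodular price lists is our substitute for this
step. That paper also treats facility location, through the convex-decomposition technique
of Lavi and Swamy~\cite{LS}; we do not consider that problem. The later paper~\cite{MS2}
studies covering problems in a Bayesian setting, with the different goal of minimizing
payments.

Single-dimensional vertex-cover auctions have been studied mainly for their
frugality~\cite{EGG,KSM,CEGP}, and more recently in distributed models~\cite{HR}. Without
incentives, vertex cover with a submodular cost function has a
$2$-approximation~\cite{IN,GKTW}. Our proofs use two classical tools: the description of
truthful mechanisms by menus, known as the taxation principle (see~\cite{agt}), and the
lattice arguments of Topkis~\cite{Topkis}.

\section{Preliminaries}\label{prelim}
An instance of \mvcp consists of a graph $G=(V,E)$ and $k$ agents. Agent $i$ can supply the
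nodes of a set $T_i$, and $\bigcup_iT_i=V$. As in~\cite{MS}, each $T_i$ is an independent
set, so that no agent is indispensable. All of this is public. For $A\sse V$, let $N(A)$ be
the set of nodes that have a neighbor in $A$; note that $N(A)$ may intersect $A$. Let
$O_u=\{i:u\in T_i\}$ be the set of {\em owners} of $u$, and put
\[
r=\max_i|T_i|,\qquad s=\max_u|O_u|,\qquad d=\max_{v,i}|N(v)\cap T_i|\le r .
\]
The basic model is the case $s=1$, and 3-hop-far instances are those with $d\le1$.

Agent $i$ has a private cost function $c_i:2^{T_i}\to\R_+$ with $c_i(\es)=0$. In
Section~\ref{add} it is {\em additive}: $c_i(Y)=\sum_{u\in Y}c_{i,u}$. In Section~\ref{sub}
it is nondecreasing and submodular, and is accessed through value queries. On receiving
reports $c=(c_1,\dots,c_k)$, a mechanism buys a set $Y_i\sse T_i$ from each agent $i$ and
pays him. It is {\em feasible} if $\bigcup_iY_i$ is always a vertex cover. It is a
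{\em $\rho$-approximation} mechanism if, in addition, $\sum_ic_i(Y_i)\le\rho\cdot\OPT$,
where $\OPT$ is the least cost of a feasible purchase. For a randomized mechanism this
bound refers to the expected cost.

An agent's utility is his payment minus the true cost of what he supplies.

\begin{definition}
A deterministic mechanism is {\em truthful} if, whatever the others report, each agent
maximizes his utility by reporting his true cost function. It is {\em individually
rational} (IR) if this report always gives him nonnegative utility. A randomized mechanism
is {\em universally truthful} and IR if it is a distribution, independent of the reports,
over deterministic mechanisms with these properties.
\end{definition}

We write $c_{-i}$ for the reports of the agents other than $i$.

\begin{lemma}\label{lem:menu}
Suppose that for each $i$ there is a function $P_i:2^{T_i}\to\R$, determined by $c_{-i}$,
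with $P_i(\es)=0$. If a mechanism buys from each $i$ a set $Y_i$ maximizing
$P_i(Y)-c_i(Y)$ and pays him $P_i(Y_i)$, then it is truthful and IR.
\end{lemma}

\begin{proof}
Agent $i$ cannot affect $P_i$. A truthful report gives him his best option under $P_i$, and
the option $\es$ has utility $0$.
\end{proof}

A set function $g$ is {\em submodular} if $g(A\cup B)+g(A\cap B)\le g(A)+g(B)$ for all
$A,B$. We write $g(X\mid Y)=g(X\cup Y)-g(Y)$. If $g$ is submodular, so is
$A\mapsto g(W\sm A)$ for every fixed $W$. If $g$ is also nondecreasing, then
$A\mapsto g(N(A)\cap W)$ is nondecreasing and submodular, because
$N(A\cup B)=N(A)\cup N(B)$ and $N(A\cap B)\sse N(A)\cap N(B)$.

The minimizers of a submodular function are closed under intersection, so there is a
{\em least minimizer}. A submodular function can be minimized in strongly polynomial time
using value queries~\cite{Sch,IFF}. The least minimizer can then be found as well: it
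consists of the elements whose exclusion raises the minimum. The next lemma collects
standard facts in the style of~\cite{Topkis}.

\begin{lemma}\label{lem:lattice}
Let $g$ be submodular.
\begin{enumerate}[(a)]
\item If $h$ is nondecreasing and submodular, then the least minimizer of $g+h$ is
contained in the least minimizer of $g$.
\item Let the ground set of $g$ be a disjoint union $T\cup W$. Then
$f(U)=\min_{A\sse W}g(U\cup A)$ is submodular on the subsets of $T$.
\item In the setting of (b), let $W'\sse W$, and let $g'$ be a function on the subsets of
$T\cup W'$ such that $g'-g$ is nondecreasing on these subsets. Put
$f'(U)=\min_{A\sse W'}g'(U\cup A)$. Then $f(U)-f(\es)\le f'(U)-f'(\es)$ for all $U\sse T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ and $B$ be the least minimizers of $g$ and $g+h$. Then
$g(A\cap B)\le g(B)+g(A)-g(A\cup B)\le g(B)$ and $h(A\cap B)\le h(B)$. So $A\cap B$
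minimizes $g+h$, whence $B\sse A$.

(b) If $A$ and $A'$ attain $f(U)$ and $f(U')$, use $A\cup A'$ for $U\cup U'$ and
$A\cap A'$ for $U\cap U'$.

(c) Let $A$ attain $f(\es)$, let $A'$ attain $f'(U)$, and put $h=g'-g$. Then
\begin{align*}
f'(\es)+f(U)&\le h(A\cap A')+g(A\cap A')+g(U\cup A\cup A')\\
&\le h(U\cup A')+g(U\cup A')+g(A)=f'(U)+f(\es).\qedhere
\end{align*}
\end{proof}

\section{A deterministic mechanism for additive costs}\label{add}
In this section costs are additive and the sets $T_i$ may overlap. We reduce the design of
a mechanism to the choice of a function $\phi_v$ for each node $v$. This function says how
many times $v$ is charged for when a given set of its neighbors is left out of the cover.

\begin{definition}\label{def:robust}
A family of functions $\phi_v:2^{N(v)}\to[0,\kappa]$, $v\in V$, is {\em $\kappa$-robust}
if each $\phi_v$ is nondecreasing and submodular, $\phi_v(\es)=0$, and
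\begin{equation}\label{eq:robust}
\phi_v(A)\ge\phi_v(A\cap T_j)+1\qquad
\text{for every agent $j$ and every $A\sse N(v)$ with $A\not\sse T_j$.}
\end{equation}
\end{definition}

For $s=1$, the example to keep in mind is the number of agents that own a node of $A$,
truncated at $2$. The main result of this section is the following.

\begin{theorem}\label{thm:add}
Given a $\kappa$-robust family that can be evaluated in polynomial time, one can construct
a deterministic, polytime, truthful, IR, $(\kappa+1)$-approximation mechanism for \mvcp
with additive costs.
\end{theorem}

\begin{proof}
The mechanism works as follows.
\begin{enumerate}[\bf 1.]
\item For each node $u$, let $\hc_u=\min_{i\in O_u}c_{i,u}$, and let $o(u)$ be the owner of
smallest index attaining this minimum. Write $\hc(X)=\sum_{u\in X}\hc_u$.
\item For each agent $i$, define
\[
\pi_i(A)=\sum_{v\in V\sm T_i}\hc_v\,\phi_v\bigl(A\cap N(v)\bigr)\qquad(A\sse V),
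\]
and compute the least minimizer $A_i$ of the submodular function $\pi_i(A)-\hc(A)$.
\item Buy from agent $i$ the set $Y_i=\{u\in T_i\sm A_i: o(u)=i\}$. Pay him the amount
$P_i(Y_i)$ defined below.
\end{enumerate}

\medskip\noindent{\em Truthfulness.}
Fix $i$. For $u\in V$, let $e_u$ be the lowest bid on $u$ by an agent other than $i$, with
$e_u=\infty$ if there is none. For $Y\sse T_i$, define
\[
H_i(Y)=\min_{A\sse V\sm Y}\Bigl\{\pi_i(A)+\sum_{u\in V\sm(A\cup Y)}e_u\Bigr\},
\qquad P_i(Y)=H_i(\es)-H_i(Y).
\]
The choice $A=V\sm Y$ shows that $H_i(Y)$ is finite. It is computed by one submodular
minimization, in which the nodes of $V\sm Y$ with $e_u=\infty$ are forced into $A$. So the
mechanism runs in polynomial time. Since $\pi_i$ involves only the values $\hc_v$ with
$v\notin T_i$, the function $P_i$ is determined by $c_{-i}$.

For all $Y\sse T_i$ and $A\sse V\sm Y$,
\[
c_i(Y)+\pi_i(A)+\sum_{u\in V\sm(A\cup Y)}e_u\ \ge\ \pi_i(A)+\hc(V\sm A)
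\ \ge\ \pi_i(A_i)+\hc(V\sm A_i).
\]
Both inequalities are tight for $(Y,A)=(Y_i,A_i)$: a node $u\in Y_i$ has $c_{i,u}=\hc_u$,
and a node $u\notin A_i\cup Y_i$ has $o(u)\ne i$ and hence $e_u=\hc_u$. Thus $Y_i$ minimizes
$c_i(Y)+H_i(Y)$, and Lemma~\ref{lem:menu} applies.

\medskip\noindent{\em Feasibility.}
Suppose that neither end of an edge $uv$ is bought. Let $i=o(u)$ and $j=o(v)$, so that
$u\in A_i$ and $v\in A_j$. As $T_i$ and $T_j$ are independent, $u\notin T_j$ and
$v\notin T_i$. Put
\[
X=(A_i\sm T_j)\cap N(A_j\sm T_i),\qquad X'=(A_j\sm T_i)\cap N(A_i\sm T_j).
\]
Then $u\in X$ and $v\in X'$.

Consider a node $w\in X'$. It has a neighbor in $A_i\sm T_j$, and all such neighbors lie in
$X$. Therefore $A_i\cap N(w)\not\sse T_j$, while
$(A_i\sm X)\cap N(w)=A_i\cap N(w)\cap T_j$. By~\eqref{eq:robust}, deleting $X$ from $A_i$
lowers the value of $\phi_w$ by at least $1$. Since $w\notin T_i$, this term occurs in
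$\pi_i$, and no other term increases. Hence $\pi_i(A_i)-\pi_i(A_i\sm X)\ge\hc(X')$.

Because $A_i$ is the {\em least} minimizer and $X\ne\es$, we also have
$\hc(X)>\pi_i(A_i)-\pi_i(A_i\sm X)$. So $\hc(X)>\hc(X')$. Exchanging the roles of $i$ and
$j$ gives $\hc(X')>\hc(X)$, a contradiction.

\medskip\noindent{\em Approximation ratio.}
Let $\pi(A)=\sum_{v\in V}\hc_v\phi_v(A\cap N(v))$, and let $A^*$ be the least minimizer of
$\pi-\hc$. Each $\pi-\pi_i$ is nondecreasing and submodular, so
Lemma~\ref{lem:lattice}(a) gives $A^*\sse A_i$ for all $i$. Hence the set $S=\bigcup_iY_i$
that we buy is disjoint from $A^*$. Its cost is $\hc(S)$.

Let $C$ be a vertex cover with $\hc(C)=\OPT$, and let $Z=S\sm C$. Then $N(Z)\sse C$. Using
first the optimality of $A^*$ and then the submodularity of $\pi$,
\[
\hc(Z)\le\pi(A^*\cup Z)-\pi(A^*)\le\pi(Z)\le\kappa\,\hc(N(Z))\le\kappa\cdot\OPT .
\]
Thus $\hc(S)\le\hc(C)+\hc(Z)\le(\kappa+1)\OPT$.
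\end{proof}

\begin{lemma}\label{lem:families}
\begin{enumerate}[(i)]
\item The family $\phi_v(A)=\min\{|A|,\,d+1\}$ is $(d+1)$-robust.
\item For $A\ne\es$, let $O(A)=\bigcap_{u\in A}O_u$. The family given by $\phi_v(\es)=0$
and $\phi_v(A)=2s-|O(A)|$ for $A\ne\es$ is $2s$-robust.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) These functions are nondecreasing and submodular. Condition~\eqref{eq:robust} holds
because $|A\cap T_j|\le d$ for $A\sse N(v)$.

(ii) Adding a node $u$ to the empty set increases $\phi_v$ by $2s-|O_u|\ge s$. Adding it to
a nonempty set $A$ increases $\phi_v$ by $|O(A)\sm O_u|$, which lies in $[0,s]$ and does
not increase as $A$ grows. So $\phi_v$ is nondecreasing and submodular. Now let
$A\not\sse T_j$. If $A\cap T_j=\es$, then~\eqref{eq:robust} follows from $\phi_v(A)\ge s$.
Otherwise $O(A\cap T_j)$ contains both $O(A)$ and the agent $j\notin O(A)$,
and~\eqref{eq:robust} follows again.
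\end{proof}

\begin{corollary}\label{cor:add}
\mvcp with additive costs has a deterministic, polytime, truthful, IR mechanism with
approximation ratio $\min\{2s+1,\,d+2\}\le r+2$. In particular, the ratio is at most $3$
when the sets $T_i$ are disjoint, and also on 3-hop-far instances.
\end{corollary}

\begin{example}[Tightness of the ratio $3$]
Take a path on three nodes of cost $1$, owned by three different agents. In the problem of
a leaf's owner, $\pi_i-\hc$ is identically $0$, so $A_i=\es$. In the problem of the
center's owner, $A_i$ consists of the two leaves. Thus all three nodes are bought, whereas
$\OPT=1$.
\end{example}

\paragraph{Frugality considerations.}
Let $s=1$, and use the family of Lemma~\ref{lem:families}(ii). If $A$ attains $H_i(Y_i)$,
then $A\cup Y_i$ is a candidate for $H_i(\es)$. Passing from $A$ to $A\cup Y_i$ raises
$\phi_v$ by at most $\phi_v(Y_i\cap N(v))\le1$, and only for $v\in N(T_i)$. So agent $i$ is
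paid at most $\hc(N(T_i))$, and the total payment is at most $\Delta\cdot\hc(V)$, where
$\Delta$ is the maximum degree. On graphs without isolated nodes, the frugality benchmark
of~\cite{EGG} that is used in~\cite{MS} is at least $\hc(V)/2$. Our mechanism therefore has
frugality ratio at most $2\Delta$. The $O(r^2\log n)$-approximation of~\cite{MS} comes with
the bound $O(\Delta r^2\log n)$.

\section{Truthful mechanisms for submodular costs}\label{sub}
We now assume that the sets $T_i$ are disjoint, and allow each $c_i$ to be any
nondecreasing submodular function. Section~\ref{ordered} defines a class of mechanisms,
indexed by an ordering of the agents and by weights, and shows that unit weights give ratio
$3$. Section~\ref{random} chooses the ordering at random.

\subsection{Ordered mechanisms}\label{ordered}
Fix an ordering of the agents and number them $1,\dots,k$ accordingly. Fix also positive
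weights $a_i,b_i$. None of these choices may depend on the reports. For $0\le q\le k$, let
$L_q=T_1\cup\dots\cup T_q$ and $R_q=V\sm L_q$. For $X\sse V$, put
\[
a(X)=\sum_ia_i\,c_i(X\cap T_i),\qquad b(X)=\sum_ib_i\,c_i(X\cap T_i).
\]
Both functions are nondecreasing and submodular. For $U\sse T_i$, define
\begin{align*}
f_i^+(U)&=\min_{A\sse L_{i-1}}\bigl\{a(L_{i-1}\sm A)+b\bigl(N(A\cup U)\cap R_i\bigr)\bigr\},\\
f_i^-(U)&=\min_{A\sse R_i}\bigl\{b(R_i\sm A)+a\bigl(N(A\cup U)\cap L_{i-1}\bigr)\bigr\}.
\end{align*}
Thus $f_i^+(U)$ is the least weighted cost to the other agents of covering the edges
between $L_i$ and $R_i$ when $i$ supplies $T_i\sm U$ and withholds $U$. The function
$f_i^-$ plays the same role for the edges between $L_{i-1}$ and $R_{i-1}$. Both functions
are nondecreasing and determined by $c_{-i}$, and both are submodular by
Lemma~\ref{lem:lattice}(b).

\begin{definition}
Let $F_i=f_i^+/a_i+f_i^-/b_i$. The {\em ordered mechanism} computes, for each $i$, the
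least minimizer $U_i$ of $c_i(T_i\sm U)+F_i(U)$ over $U\sse T_i$. It buys $T_i\sm U_i$ from
agent $i$ and pays him $F_i(T_i)-F_i(U_i)$.
\end{definition}

Reversing the ordering and exchanging $a$ with $b$ interchanges $f_i^+$ and $f_i^-$, and
leaves the mechanism unchanged. We call this operation {\em reflection}.

\begin{lemma}\label{lem:feas}
Every ordered mechanism is polytime, truthful, IR and feasible.
\end{lemma}

\begin{proof}
Each value of $F_i$ is computed by two submodular minimizations, so $U_i$ can be found in
polynomial time. Truthfulness and IR follow from Lemma~\ref{lem:menu} with
$P_i(Y)=F_i(T_i)-F_i(T_i\sm Y)$.

Suppose that an edge joins $U_i$ to $U_j$. Since $T_i$ is independent, we may assume $i<j$.
Let $A^+$ and $A^-$ be the least minimizers of
\begin{align*}
g^+(A)&=a(L_i\sm A)+b(N(A)\cap R_i) &&(A\sse L_i),\\
g^-(A)&=b(R_{j-1}\sm A)+a(N(A)\cap L_{j-1}) &&(A\sse R_{j-1}),
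\end{align*}
respectively. The minimum of $g^+(A)$ subject to $A\cap T_i=U$ equals
$a_ic_i(T_i\sm U)+f_i^+(U)$. So $A^+\cap T_i$ minimizes $c_i(T_i\sm U)+f_i^+(U)/a_i$.
Lemma~\ref{lem:lattice}(a), with $h=f_i^-/b_i$, now gives $U_i\sse A^+$. By reflection,
$U_j\sse A^-$. Hence the sets
\[
X=A^+\cap N(A^-),\qquad X'=A^-\cap N(A^+)
\]
are nonempty.

Delete $X$ from $A^+$. The first term of $g^+$ increases by $a(X\mid L_i\sm A^+)$. This
equals $a(X\mid V\sm A^+)$, because $a$ is a sum over agents and $X\sse A^+\sse L_i$.
For the second term, let $D=N(A^+)\cap R_i$. Since $A^-\sse R_{j-1}\sse R_i$, we have
$D\cap A^-=X'$. No node of $X'$ has a neighbor in $A^+\sm X$. So the second term decreases
by at least $b(X'\mid D\sm X')$, which is at least $b(X'\mid V\sm A^-)$ by submodularity.
As $A^+$ is the least minimizer, $g^+$ must strictly increase, and therefore
\[
a(X\mid V\sm A^+)>b(X'\mid V\sm A^-).
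\]
Reflection gives the opposite strict inequality, a contradiction.
\end{proof}

To bound the cost, fix an optimal vertex cover $C$. Let $I=V\sm C$, $C_i=C\cap T_i$ and
$I_i=I\cap T_i$, so that $\OPT=\sum_ic_i(C_i)$ and $N(I)\sse C$. For $0\le p,q\le k$ and
$U\sse I\sm L_p$, define
\[
g_{p,q}(U)=\min_{A\sse I\cap L_p}\bigl\{a(L_p\sm A)+b\bigl(N(A\cup U)\cap R_q\bigr)\bigr\}.
\]
For $p<i$, define
\begin{equation}\label{eq:delta}
\dt_i(p,q)=\min_{U\sse I_i}\Bigl\{a_i\bigl[c_i(T_i\sm U)-c_i(C_i)\bigr]
+g_{p,q}(U)-g_{p,q}(\es)\Bigr\}.
\end{equation}
Informally, this is the extra cost of covering the edges from $I_i$ to $R_q$, given that
those from $I\cap L_p$ to $R_q$ must be covered anyway. Put $\dt_i^+=\dt_i(i-1,i)$, and let
$\dt_i^-$ be the corresponding quantity for the same agent after reflection.

\begin{lemma}\label{lem:cost}
\begin{enumerate}[(i)]
\item $\dt_i(p,q)$ is nonincreasing in $p$ and in $q$.
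\item For every $q$, we have $\sum_{i=1}^k\dt_i(i-1,q)\le b(C\cap R_q)$.
\item The ordered mechanism has cost at most
$\OPT+\sum_i\bigl(\dt_i^+/a_i+\dt_i^-/b_i\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the definition of $g_{p,q}$, replacing $a(L_p\sm A)$ by $a(V\sm A)$ adds only a
constant, which cancels in~\eqref{eq:delta}. After this replacement, decreasing $p$ merely
shrinks the range of $A$. Decreasing $q$ to $q'$ adds the term
$b\bigl(N(A\cup U)\cap(R_{q'}\sm R_q)\bigr)$, which is nondecreasing in $A\cup U$. By
Lemma~\ref{lem:lattice}(c), neither change can decrease $g_{p,q}(U)-g_{p,q}(\es)$.

(ii) Let $\tau_p=g_{p,q}(\es)-a(C\cap L_p)$. Splitting a subset of $I\cap L_i$ into its
parts in $L_{i-1}$ and $T_i$ shows that
\[
g_{i,q}(\es)=\min_{U\sse I_i}\bigl\{a_ic_i(T_i\sm U)+g_{i-1,q}(U)\bigr\}.
\]
Hence $\dt_i(i-1,q)=\tau_i-\tau_{i-1}$. We have $\tau_0=0$, and the choice $A=I$ gives
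$\tau_k\le b(N(I)\cap R_q)\le b(C\cap R_q)$.

(iii) The function $g_{i-1,i}$ is obtained from $f_i^+$ by shrinking the range of $A$. So
Lemma~\ref{lem:lattice}(c) gives $f_i^+(U)-f_i^+(\es)\le g_{i-1,i}(U)-g_{i-1,i}(\es)$ for
$U\sse I_i$. Consequently, some $U^+\sse I_i$ satisfies
\[
c_i(T_i\sm U^+)-c_i(C_i)+\frac{f_i^+(U^+)-f_i^+(\es)}{a_i}\le\frac{\dt_i^+}{a_i}.
\]
By reflection, some $U^-\sse I_i$ satisfies the same inequality with $f_i^-$, $b_i$ and
$\dt_i^-$. Let $U=U^+\cap U^-$. Both $T_i\sm U^+$ and $T_i\sm U^-$ contain $C_i$, so
\[
c_i(T_i\sm U)\le c_i(T_i\sm U^+)+c_i(T_i\sm U^-)-c_i(C_i).
\]
Also $f_i^+(U)\le f_i^+(U^+)$ and $f_i^-(U)\le f_i^-(U^-)$. Since $U_i$ is a minimizer and
$F_i(U_i)\ge F_i(\es)$, we conclude that
\[
c_i(T_i\sm U_i)\le c_i(T_i\sm U)+F_i(U)-F_i(\es)
\le c_i(C_i)+\frac{\dt_i^+}{a_i}+\frac{\dt_i^-}{b_i}.
\]
Summing over $i$ completes the proof.
\end{proof}

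\begin{theorem}\label{thm:sub}
\mvcp with disjoint sets $T_i$ and nondecreasing submodular costs has a deterministic,
polytime, truthful, IR, $3$-approximation mechanism.
\end{theorem}

\begin{proof}
Use any ordering, with $a_i=b_i=1$ for all $i$. By Lemma~\ref{lem:cost}(i) and (ii),
\[
\sum_i\dt_i^+\le\sum_i\dt_i(i-1,0)\le b(C)=\OPT .
\]
By reflection, $\sum_i\dt_i^-\le\OPT$. Now apply Lemma~\ref{lem:feas} and
Lemma~\ref{lem:cost}(iii).
\end{proof}

\subsection{A random-order mechanism}\label{random}
The proof of Theorem~\ref{thm:sub} charges a node of $C$ once for the agents on its left
and once for those on its right. In a random ordering, most of the first charge comes from
agents near the left end. We exploit this by giving those agents larger weights $a_i$, and
symmetrically for the right end.

\begin{theorem}\label{thm:rand}
\mvcp with disjoint sets $T_i$ and nondecreasing submodular costs has a polytime,
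universally truthful, IR mechanism that always buys a vertex cover and has expected cost at
most $\bigl(\frac52\ln3\bigr)\OPT<2.75\cdot\OPT$ whenever $\OPT>0$, and cost $0$ otherwise.
\end{theorem}

\begin{proof}
Let $\ld_p=k+2p-1$ for $p=1,\dots,k$. Order the agents uniformly at random, and run the
ordered mechanism in which the agent in position $p$ has weights
\[
a_p=1/\ld_p,\qquad b_p=1/\ld_{k+1-p}.
\]
By Lemma~\ref{lem:feas}, only the cost needs to be bounded. From now on subscripts refer to
positions, and $C$ is fixed before the ordering is drawn. Let $h_p=\E[\dt_p^+]$. The
distribution of the mechanism is invariant under reflection, so by
Lemma~\ref{lem:cost}(iii) the expected cost is at most
\begin{equation}\label{eq:total}
\OPT+2\sum_{p=1}^k\ld_ph_p .
\end{equation}

We claim that for every $q=1,\dots,k$,
\begin{equation}\label{eq:constraint}
q\,h_q+\sum_{p>q}h_p\ \le\ \frac{\OPT}{k}\sum_{p=1}^{k-q}\frac1{\ld_p}.
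\end{equation}
Each agent is equally likely to occupy each position, so the right-hand side is
$\E[b(C\cap R_q)]$. By Lemma~\ref{lem:cost}(ii), it suffices to show that
$\E[\dt_p(p-1,q)]$ is at least $h_p$ when $p>q$, and at least $h_q$ when $p\le q$.

For $p>q$, Lemma~\ref{lem:cost}(i) gives $\dt_p(p-1,q)\ge\dt_p(p-1,p)=\dt_p^+$. Now let
$p\le q$. The same lemma gives $\dt_q^+\le\dt_q(p-1,q)$. By~\eqref{eq:delta}, the quantity
$\dt_q(p-1,q)$ depends only on the agents in the positions before $p$ and after $q$, on the
agent in position $q$, and on their weights. It is nondecreasing in the weight $a_q$,
because $c_q(T_q\sm U)\ge c_q(C_q)$ for $U\sse I_q$. Swap the agents in positions $p$ and
$q$. In the new ordering, $\dt_p(p-1,q)$ is given by the same expression with $a_q$
replaced by $a_p\ge a_q$. The swap preserves the uniform distribution, so
\[
\E[\dt_p(p-1,q)]\ge\E[\dt_q(p-1,q)]\ge h_q .
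\]
This proves~\eqref{eq:constraint}.

Add up the inequalities~\eqref{eq:constraint}, with multiplier $k+1$ for $q=1$ and
multiplier $1$ for each $q\ge2$. On the left, the coefficient of $h_1$ is $k+1=\ld_1$, and
for $p\ge2$ the coefficient of $h_p$ is $(k+1)+(p-2)+p=\ld_p$. On the right, for $p\le k-1$,
the term $1/\ld_p$ occurs for $q\le k-p$, with total multiplier $2k-p$. Therefore
\[
\sum_{p=1}^k\ld_ph_p\le\frac{\OPT}{k}\sum_{p=1}^{k-1}\frac{2k-p}{k+2p-1}
\le\frac{\OPT}{k}\sum_{p=1}^{k}\psi\Bigl(\frac{p-1/2}{k}\Bigr),
\qquad\text{where }\psi(x)=\frac{2-x}{1+2x}.
\]
The function $\psi$ is convex on $[0,1]$, so the last expression is at most
$\OPT\int_0^1\psi(x)\,dx=\bigl(\frac54\ln3-\frac12\bigr)\OPT$. Substituting
into~\eqref{eq:total} gives the bound $\bigl(\frac52\ln3\bigr)\OPT$.
\end{proof}

\appendix

\section{Threshold mechanisms do not give a constant ratio}\label{thresh}
Let costs be additive and let the sets $T_i$ be disjoint. A {\em threshold
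mechanism}~\cite{MS} assigns to each node $u\in T_i$ a number $t_u(c_{-i})$, and buys $u$
exactly when $c_{i,u}\le t_u(c_{-i})$. The decomposition mechanisms of~\cite{MS} belong to
this class. The following bound holds regardless of running time.

\begin{theorem}
Let $G=K_{r,r}$, where two agents own one side each. Every distribution over feasible
threshold mechanisms for $G$ has approximation ratio at least $r/2$.
\end{theorem}

\begin{proof}
Let $\chi_w$ denote the bid of $w$'s owner that puts cost $1$ on $w$ and cost $0$ on his
other nodes. For $u\in T_1$ and $v\in T_2$, the edge $uv$ must be covered on input
$(\chi_u,\chi_v)$. Hence
\[
\Pr[t_u(\chi_v)\ge1]+\Pr[t_v(\chi_u)\ge1]\ge1 .
\]
Sum over all $r^2$ pairs. After exchanging the agents if necessary, some $v\in T_2$
satisfies $\sum_{u\in T_1}\Pr[t_u(\chi_v)\ge1]\ge r/2$. Let agent $2$ bid $\chi_v$, and let
agent $1$ bid $1$ on every node. The expected cost of the nodes bought from agent $1$ is at
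least $r/2$, while $T_2$ is a vertex cover of cost $1$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{CEGP} N.~Chen, E.~Elkind, N.~Gravin, and F.~Petrov.
Frugal mechanism design via spectral techniques. In {\em Proc.\ FOCS}, 2010.

\bibitem{DMV} N.~Devanur, M.~Mihail, and V.~Vazirani.
Strategyproof cost-sharing mechanisms for set cover and facility location games.
{\em Decision Support Systems}, 39, 2005.

\bibitem{DR} S.~Dughmi and T.~Roughgarden.
Black-box randomized reductions in algorithmic mechanism design. In {\em Proc.\ FOCS}, 2010.

\bibitem{EGG} E.~Elkind, L.~A. Goldberg, and P.~W. Goldberg.
Frugality ratios and improved truthful mechanisms for vertex cover.
In {\em Proc.\ EC}, 2007.

\bibitem{GKTW} G.~Goel, C.~Karande, P.~Tripathi, and L.~Wang.
Approximability of combinatorial problems with multi-agent submodular cost functions.
In {\em Proc.\ FOCS}, 2009.

\bibitem{HR} J.~Hirvonen and S.~Ranjbaran.
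Designing local distributed mechanisms. arXiv:2411.06788, 2024.

\bibitem{IFF} S.~Iwata, L.~Fleischer, and S.~Fujishige.
A combinatorial strongly polynomial algorithm for minimizing submodular functions.
{\em J. ACM}, 48(4):761--777, 2001.

\bibitem{IN} S.~Iwata and K.~Nagano.
Submodular function minimization under covering constraints. In {\em Proc.\ FOCS}, 2009.

\bibitem{KSM} D.~Kempe, M.~Salek, and C.~Moore.
Frugal and truthful auctions for vertex covers, flows, and cuts. In {\em Proc.\ FOCS}, 2010.

\bibitem{KR} S.~Khot and O.~Regev.
Vertex cover might be hard to approximate to within $2-\varepsilon$.
{\em J. Comput. Syst. Sci.}, 74(3):335--349, 2008.

\bibitem{LS} R.~Lavi and C.~Swamy.
Truthful and near-optimal mechanism design via linear programming.
{\em J. ACM}, 58(6), 2011.

\bibitem{Thesis} H.~Minooei.
{\em Mechanism Design for Covering Problems}. PhD thesis, University of Waterloo, 2014.

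\bibitem{MS} H.~Minooei and C.~Swamy.
Truthful mechanism design for multidimensional covering problems.
In {\em Proc.\ WINE}, 2012. Corrected full version: arXiv:1211.3201.

\bibitem{MS2} H.~Minooei and C.~Swamy.
Near-optimal and robust mechanism design for covering problems with correlated players.
arXiv:1311.6883, 2013.

\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter.
Vertex packings: structural properties and algorithms.
{\em Math. Programming}, 8:232--248, 1975.

\bibitem{agt} N.~Nisan, T.~Roughgarden, \'E.~Tardos, and V.~Vazirani, editors.
{\em Algorithmic Game Theory}, Chapter~9. Cambridge University Press, 2007.

\bibitem{OAI} OpenAI.
The factor-two hardness threshold for vertex cover.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Sch} A.~Schrijver.
A combinatorial algorithm minimizing submodular functions in strongly polynomial time.
{\em J. Combin. Theory Ser. B}, 80(2):346--355, 2000.

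\bibitem{Topkis} D.~M. Topkis.
Minimizing a submodular function on a lattice.
{\em Operations Research}, 26(2):305--321, 1978.

\end{thebibliography}

\end{document}
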